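\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.00in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}

\begin{document}

\noindent {\bf\large A short proof of the Li-Qi-Rosalsky refinement of the strong law of large numbers}

\vskip 0.3cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract} Let $S_n$ be the $n$th partial sum of independent copies of a random variable $X$, and let $0<p<2$. Li, Qi, and Rosalsky (2011) found the exact conditions on $X$ under which
\[
\sum_{n=1}^{\infty}\frac1n\left(\frac{\|S_n\|}{n^{1/p}}\right)<\infty\quad\mbox{almost surely},
\]
both on the real line and in Banach spaces of stable type $p$. We give a short proof of their theorem in this generality. For necessity, we cap the normalized sums at $1$ and use the independence of dyadic increments. For sufficiency, we write $X$ as an integral over the level sets of its norm. The Hoffmann-J{\o}rgensen and Marcus-Pisier inequalities and truncation at quantiles are not needed, and the theorem of Hechner and Heinkel (2010) becomes a consequence instead of an ingredient. The companion results on the mean of the series in an arbitrary separable Banach space are also proved.

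\vskip 0.3cm

\noindent {\bf Keywords} Strong law of large numbers $\cdot$ Sums of i.i.d.\ random variables $\cdot$ Dyadic blocks $\cdot$ Level sets $\cdot$ Stable type $p$ Banach space

\vskip 0.3cm

\noindent {\bf Mathematics Subject Classification} Primary: 60F15; Secondary: 60B12 $\cdot$ 60G50

\vskip 0.3cm

\noindent {\bf Running Head}: A short proof of a refined strong law

\section{Introduction and preliminaries}

In this paper $X, X_1, X_2,\ldots$ are independent and identically distributed (i.i.d.) random variables with values in a real separable Banach space $(\B,\|\cdot\|)$, and $S_n=X_1+\cdots+X_n$. For $\B=\mathbb{R}$ and $0<p<2$, the strong law of Kolmogorov \cite{K} and of Marcinkiewicz and Zygmund \cite{MZ} says that $S_n/n^{1/p}\to0$ almost surely (a.s.) exactly when $\E|X|^p<\infty$ and, if $p\ge1$, $\E X=0$. Mourier \cite{Mo} showed that $S_n/n\to\E X$ a.s.\ in every $\B$, provided $\E\|X\|<\infty$.

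A finer question is whether the series
\[
L_p=\sum_{n=1}^{\infty}\frac1n\left(\frac{\|S_n\|}{n^{1/p}}\right)
\]
converges. Its mean was studied first, by Hechner \cite{H} for $p=1$ and in the following theorem for $p>1$. (Stable type is defined below.)

\begin{theorem}
{\rm (Hechner and Heinkel \cite{HH})}. If $1<p<2$, $\B$ is of stable type $p$, and $\E X=0$, then $\E L_p<\infty$ is equivalent to $\int_0^\infty\P^{1/p}(\|X\|>t)\,dt<\infty$.
\end{theorem}

Li, Qi, and Rosalsky \cite{LQR} then characterized the a.s.\ finiteness of $L_p$ for all $0<p<2$. Their proof passes from a.s.\ convergence to convergence of means by the Hoffmann-J{\o}rgensen \cite{HJ} inequality. For $1<p<2$ it quotes Theorem 1.1. For $p=1$ it truncates the $k$th term of $S_n$ at three levels ($k$, $n$, and a quantile of $\|X\|$), compares these truncations, and applies a lemma of \cite{HH} that rests on the weak-$\ell_r$ inequality of Marcus and Pisier \cite{MaP}. The later papers of Li, Qi, and Rosalsky \cite{LQR15,LQR16} and Th\`anh \cite{T} treat powers of $\|S_n\|/n^{1/p}$ with versions of the same tools. We know of no earlier proof along other lines, and we do not consider those extensions here.

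Our purpose is to prove the theorem of \cite{LQR} without these tools. There are two observations. First, if $L_p<\infty$ a.s., then
\[
\sum_{n=1}^\infty\frac1n\,\E\min\left\{1,\frac{\|S_n\|}{n^{1/p}}\right\}<\infty,
\]
because the capped series can be replaced by two sums of independent bounded terms. Second, with $G(t)=\P(\|X\|>t)$, the size of $S_n$ is controlled from below by an integral of $\min\{1,nG(t)\}$ and, after centering, from above by an integral of $\min\{nG(t),(nG(t))^{1/q}\}$ with $q>p$. Summing over $n$ under the integral sign produces the conditions of the theorem.

We recall what is needed about type. The space $\B$ is of {\it stable type $p$} if $\sum_n\Theta_nv_n$ converges a.s.\ whenever $\sum_n\|v_n\|^p<\infty$, where the $\Theta_n$ are i.i.d.\ with characteristic function $e^{-|t|^p}$. For $p<1$ this holds in every $\B$. For $1\le p<2$ it holds if and only if $\B$ is of Rademacher type $q$ for some $q\in(p,2]$, which in turn is equivalent to
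\begin{equation}\label{type}
\E\Big\|\sum_{k=1}^nV_k\Big\|^q\le C\sum_{k=1}^n\E\|V_k\|^q
\quad\mbox{for all $n$ and all independent mean zero } V_1,\ldots,V_n;
\end{equation}
see Maurey and Pisier \cite{MP}, Hoffmann-J{\o}rgensen and Pisier \cite{HJP}, or Ledoux and Talagrand \cite[Chapter 9]{LT}. Stable type enters our proofs only through \eqref{type}. On the real line, \eqref{type} holds with $q=2$ because variances add.

Section 2 contains the statements and Section 3 contains three lemmas. The main theorem is proved in Section 4, and the results on $\E L_p$ in Section 5.

The letter $C$ stands for a finite constant, depending at most on $p$, $q$, and $\B$, which may change from line to line. The assertion $\E X=0$ includes $\E\|X\|<\infty$. Integrands involving $1/G(t)$ are taken to be $0$ where $G(t)=0$. We estimate sums of powers by comparison with integrals: for $x\ge1$, $\alpha>0$, and $0<\beta<1$,
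\begin{equation}\label{sums}
\frac{(2x)^{-\alpha}}{\alpha}\le\sum_{n\ge x}n^{-1-\alpha}\le\Big(1+\frac1\alpha\Big)x^{-\alpha},
\qquad
\sum_{n\le x}n^{-\beta}\le\frac{x^{1-\beta}}{1-\beta},
\qquad
\ln x\le\sum_{n\le x}\frac1n\le1+\ln x.
\end{equation}

\section{Statement of the main results}

All results in this section are due to Li, Qi, and Rosalsky \cite{LQR}, apart from the portions found earlier in \cite{H,HH,HH2}. Put
\[
u_n=\inf\Big\{t:\ G(t)<\frac1n\Big\},\qquad
m_n=\E XI\{\|X\|\le n\},\qquad
J=\sum_{n=1}^\infty\frac1n\int_{\min\{u_n,n\}}^nG(t)\,dt.
\]
The main theorem is the following.

\begin{theorem}\label{main}
Let $0<p<2$ and let $\B$ be of stable type $p$. Then $L_p<\infty$ a.s.\ if and only if
\[
\begin{cases}
\E\|X\|^p<\infty, & \mbox{when } 0<p<1,\\[2mm]
\displaystyle \E X=0,\quad J<\infty,\quad\mbox{and}\quad\sum_{n=1}^\infty\frac{\|m_n\|}{n}<\infty, & \mbox{when } p=1,\\[4mm]
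\displaystyle \E X=0\quad\mbox{and}\quad\int_0^\infty G^{1/p}(t)\,dt<\infty, & \mbox{when } 1<p<2.
\end{cases}
\]
The necessity of these conditions, other than the one on $m_n$, holds in every $\B$.
\end{theorem}

The next theorem concerns the mean of $L_p$ and makes no assumption on $\B$.

\begin{theorem}\label{mean}
\begin{enumerate}
\item[{\bf (i)}] For $0<p<1$, $\E L_p<\infty$ if and only if $\E\|X\|<\infty$.
\item[{\bf (ii)}] $\E L_1<\infty$ if and only if $L_1<\infty$ a.s.\ and $\E\|X\|\ln(1+\|X\|)<\infty$.
\item[{\bf (iii)}] For $1<p<2$, $\E L_p<\infty$ if and only if $L_p<\infty$ a.s.
\item[{\bf (iv)}] For $1\le p<2$, $\E L_p<\infty$ implies that $\E X=0$ and $S_n/n^{1/p}\to0$ a.s.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\B$ be of stable type $1$.
\begin{enumerate}
\item[{\bf (i)}] $\E L_1<\infty$ if and only if $\E X=0$ and $\E\|X\|\ln(1+\|X\|)<\infty$.
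\item[{\bf (ii)}] If $X$ is symmetric and $\E\|X\|\ln^\delta(1+\|X\|)<\infty$ for some $\delta>0$, then $L_1<\infty$ a.s.
\end{enumerate}
\end{corollary}

\begin{remark}
These statements contain Theorems 2.1--2.5 and Corollaries 2.1--2.3 of \cite{LQR}, as well as Theorem 1.1 above. The result announced in the abstract of \cite{LQR} is Theorem \ref{main} with $\B=\mathbb{R}$. The auxiliary Theorem 3.1 of \cite{LQR}, on summands that need not be identically distributed, is neither used nor reproved.
\end{remark}

\section{Three general lemmas for $\|S_n\|$}

The first lemma takes the place of the Hoffmann-J{\o}rgensen inequality. Dyadic blocking is a classical device for the strong law, and the increments $S_{2n}-S_n$ also appear in the criterion of Etemadi \cite{E}.

\begin{lemma}\label{cap}
If $L_p<\infty$ a.s., then $\displaystyle\sum_{n=1}^\infty n^{-1-1/p}\,\E\min\{n^{1/p},\|S_n\|\}<\infty$.
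\end{lemma}

{\it Proof}~ For $j\ge0$ let
\[
Z_j=\sum_{2^j\le n<2^{j+1}}\frac1n\min\left\{1,\frac{\|S_{2n}-S_n\|}{n^{1/p}}\right\}.
\]
Then $0\le Z_j\le1$ and $\sum_jZ_j\le(2^{1+1/p}+1)L_p<\infty$ a.s. Since $Z_j$ depends only on the $X_k$ with $2^j<k<2^{j+2}$, the $Z_j$ with $j$ even are independent, and so are those with $j$ odd. Let $j$ run through either class. As $e^{-z}\le1-z/2$ on $[0,1]$,
\[
0<\E\exp\Big(-\sum_jZ_j\Big)=\prod_j\E e^{-Z_j}\le\exp\Big(-\frac12\sum_j\E Z_j\Big).
\]
Thus $\sum_{j\ge0}\E Z_j<\infty$. This is the assertion, because $S_{2n}-S_n$ has the law of $S_n$. ~$\Box$

\vskip 0.3cm

The second lemma is an integrated form of L\'evy's inequality for the largest summand \cite[Proposition 2.3]{LT}, an inequality also used in \cite{LQR}. We include the reflection argument.

\begin{lemma}\label{lower}
Choose $a\ge0$ with $\P(\|X\|\le a)\ge1/2$. For $n\ge1$ and $0<c\le\infty$,
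\[
\int_0^c\min\{1,nG(t)\}\,dt\le a+16\,\E\min\{c,\|S_n\|\}.
\]
\end{lemma}

{\it Proof}~ Fix $s>0$, let $\{X_k'\}$ be an independent copy of $\{X_k\}$, and let $\tau$ be the first $k$ with $\|X_k-X_k'\|>2s$. Let $k\le n$. On $\{\tau=k\}$, at least one of $S_n$ and $S_n-X_k+X_k'$ has norm greater than $s$. Interchanging $X_k$ and $X_k'$ exchanges these two sums and preserves both the joint law and the event $\{\tau=k\}$. Hence $\P(\tau=k)\le2\P(\tau=k,\|S_n\|>s)$. Sum over $k\le n$, and note that $\rho=\P(\|X_1-X_1'\|>2s)\ge G(2s+a)/2$. This gives
\[
2\P(\|S_n\|>s)\ge1-(1-\rho)^n\ge\frac12\min\{1,n\rho\}\ge\frac14\min\{1,nG(2s+a)\}.
\]
Integration over $0<s<c$ yields $\int_a^{2c+a}\min\{1,nG(t)\}\,dt\le16\,\E\min\{c,\|S_n\|\}$. The integral over $[0,a]$ is at most $a$. ~$\Box$

\vskip 0.3cm

The third lemma takes the place of the Marcus-Pisier inequality and of truncation at quantiles. Decomposition into level sets is the usual way to exploit a Lorentz $L_{p,1}$ condition, as in the multiplier central limit theorem \cite[Chapter 10]{LT}.

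\begin{lemma}\label{upper}
Suppose that \eqref{type} holds with $1<q\le2$, and put $\varphi(x)=\min\{x,x^{1/q}\}$. If $Y,Y_1,\ldots,Y_n$ are i.i.d.\ and $\E\|Y\|<\infty$, then
\[
\E\Big\|\sum_{k=1}^n(Y_k-\E Y)\Big\|\le C\int_0^\infty\varphi\big(n\P(\|Y\|>t)\big)\,dt.
\]
\end{lemma}

{\it Proof}~ Let $V_k(t)=Y_k/\|Y_k\|$ if $\|Y_k\|>t$, and $V_k(t)=0$ otherwise. Then $Y_k=\int_0^\infty V_k(t)\,dt$, so by Fubini's theorem
\[
\sum_{k=1}^n(Y_k-\E Y)=\int_0^\infty W(t)\,dt,\qquad\mbox{where}\quad W(t)=\sum_{k=1}^n\big(V_k(t)-\E V_k(t)\big).
\]
The variable $\|V_k(t)\|$ is an indicator with mean $g=\P(\|Y\|>t)$. The triangle inequality gives $\E\|W(t)\|\le2ng$, and \eqref{type} gives $\E\|W(t)\|\le(\E\|W(t)\|^q)^{1/q}\le C(ng)^{1/q}$. Integrate the smaller bound over $t$. ~$\Box$

\section{Proof of Theorem \ref{main}}

{\it Proof of Theorem \ref{main}} ({\bf Necessity})~ Let $\B$ be arbitrary and let $L_p<\infty$ a.s. By Lemma \ref{cap} and Lemma \ref{lower} with $c=n^{1/p}$,
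\begin{equation}\label{K}
K=\sum_{n=1}^\infty n^{-1-1/p}\int_0^{n^{1/p}}\min\{1,nG(t)\}\,dt<\infty.
\end{equation}
The $n$th term is at least $d_n=\min\{1/n,G(n^{1/p})\}$. The sequence $\{d_n\}$ is nonincreasing and summable, so $nd_n\to0$, and therefore $d_n=G(n^{1/p})$ for large $n$. Hence $\sum_nG(n^{1/p})<\infty$, that is,
\begin{equation}\label{moment}
\E\|X\|^p<\infty.
\end{equation}
If $p\ge1$, then $\|S_n\|/n\to\|\E X\|$ a.s.\ by the strong law. Since $\sum_nn^{-1/p}=\infty$, the finiteness of $L_p$ forces $\E X=0$.

If $p=1$, then $J\le K<\infty$, because $nG(t)<1$ for $t>u_n$. The condition on $m_n$ is obtained at the end of this section.

If $1<p<2$, use \eqref{moment} to choose $t_0$ with $t^pG(t)\le1$ for $t\ge t_0$. For such $t$, every $n\ge1/G(t)$ satisfies both $t\le n^{1/p}$ and $nG(t)\ge1$. By \eqref{sums},
\[
\infty>K\ge\int_{t_0}^\infty\sum_{n\ge1/G(t)}n^{-1-1/p}\,dt\ge p\,2^{-1/p}\int_{t_0}^\infty G^{1/p}(t)\,dt.\quad\Box
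\]

\vskip 0.3cm

{\it Proof of Theorem \ref{main}} ({\bf Sufficiency})~ For $0<p<1$ we argue as in \cite{LQR}. The triangle inequality and \eqref{sums} give $L_p\le C\sum_kk^{-1/p}\|X_k\|$. The last series converges a.s., since
\[
\E\sum_{k=1}^\infty\min\{1,k^{-1/p}\|X_k\|\}\le\E\int_0^\infty\min\{1,s^{-1/p}\|X\|\}\,ds=\frac{\E\|X\|^p}{1-p}<\infty.
\]

Now let $1\le p<2$, and choose $q\in(p,2]$ for which \eqref{type} holds. For $0<g\le1$ we have $\varphi(ng)=ng$ when $n<1/g$, while \eqref{sums} with $\alpha=1/p-1/q$ gives
\begin{equation}\label{tail}
\sum_{n\ge1/g}n^{-1-1/p}\varphi(ng)=g^{1/q}\sum_{n\ge1/g}n^{-1-\alpha}\le Cg^{1/p}.
\end{equation}
So if $\E X=0$, Lemma \ref{upper} with $Y=X$ yields
\begin{equation}\label{EL}
\E L_p\le C\int_0^\infty\Big(G^{1/p}(t)+G(t)\sum_{n<1/G(t)}n^{-1/p}\Big)dt.
\end{equation}
For $p>1$ the integrand is at most $CG^{1/p}(t)$ by \eqref{sums}. This settles the case $1<p<2$.

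Finally let $p=1$, and assume only that $\E\|X\|<\infty$ and $J<\infty$. Put $U_n=\sum_{k=1}^nX_kI\{\|X_k\|\le n\}$. Lemma \ref{upper} with $Y=XI\{\|X\|\le n\}$ gives
\[
\sum_{n=1}^\infty\frac{\E\|U_n-nm_n\|}{n^2}\le C\sum_{n=1}^\infty\frac1{n^2}\int_0^n\varphi(nG(t))\,dt\le C\big(J+\E\|X\|\big)<\infty.
\]
Indeed, the pairs $(n,t)$ with $nG(t)<1$ have $t\ge u_n$ and contribute at most $J$ to the middle sum. By \eqref{tail}, the other pairs contribute at most $C\int_0^\infty G(t)\,dt=C\E\|X\|$.

By the Borel-Cantelli lemma, a.s.\ $\|X_k\|\le k$ for all large $k$. Hence a.s.\ $\max_{k\le n}\|X_k\|\le n$, and so $U_n=S_n$, for all large $n$. It follows that
\[
\sum_{n=1}^\infty\frac1n\Big\|\frac{S_n}{n}-m_n\Big\|<\infty\quad\mbox{a.s.}
\]
Consequently $L_1<\infty$ a.s.\ if and only if $\sum_n\|m_n\|/n<\infty$. This proves sufficiency for $p=1$. Since $\E\|X\|<\infty$ and $J<\infty$ were shown to be necessary, it also proves the necessity of the condition on $m_n$. ~$\Box$

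\section{Proofs of Theorem \ref{mean} and Corollary \ref{cor}}

As in \cite{LQR}, we regard $L_p$ as a norm of the sequence of summands. For $v=\{v_k\}\subseteq\B$ write
\[
N(v)=\sum_{n=1}^\infty n^{-1-1/p}\|v_1+\cdots+v_n\|\le\sum_{k=1}^\infty b_k\|v_k\|,\qquad\mbox{where}\quad b_k=\sum_{n\ge k}n^{-1-1/p}.
\]
By \eqref{sums}, $b_k$ is of exact order $k^{-1/p}$. To pass from a.s.\ finiteness to a finite mean, we use the martingale variance bound of Yurinskii \cite{Y} and de Acosta \cite{A}, a form of the Efron-Stein inequality \cite{ES}. Part (iv) is proved by a variant of the quasimartingale argument of Hechner and Heinkel \cite{HH2}.

\vskip 0.3cm

{\it Proof of Theorem \ref{mean}}~ Part (i) follows from $\E\|X\|\le\E L_p\le\E\|X\|\sum_nn^{-1/p}$.

For the ``only if'' halves of (ii) and (iii), just the logarithmic moment needs proof. Let $\E L_1<\infty$. Then $\mu=\E\|X\|<\infty$, and we may assume $\mu>0$. By Lemma \ref{lower} with $c=\infty$, \eqref{sums}, and Markov's inequality $1/G(t)\ge t/\mu$,
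\[
\infty>\sum_{n=1}^\infty\frac1{n^2}\int_0^\infty\min\{1,nG(t)\}\,dt\ge\int_0^\infty G(t)\sum_{n\le1/G(t)}\frac1n\,dt\ge\int_0^\infty G(t)\ln^+\frac t\mu\,dt.
\]
Hence $\E\|X\|\ln(1+\|X\|)<\infty$.

For the ``if'' halves, let $1\le p<2$ and $L_p<\infty$ a.s., and assume the logarithmic moment if $p=1$. By \eqref{moment}, $\E\|X\|^p<\infty$. Put $Y_k=X_kI\{\|X_k\|^p\le k\}$ and $R_k=X_k-Y_k$. By \eqref{sums},
\begin{align*}
\E N(\{R_k\})&\le C\,\E\Big(\|X\|\sum_{k<\|X\|^p}k^{-1/p}\Big)<\infty,\\
\sigma^2:=4\sum_{k=1}^\infty b_k^2\,\E\|Y_k\|^2&\le C\,\E\Big(\|X\|^2\sum_{k\ge\|X\|^p}k^{-2/p}\Big)\le C\,\E\|X\|^p<\infty.
\end{align*}
It therefore suffices to show that $F=N(\{Y_k\})$ has finite mean. We know that $F\le L_p+N(\{R_k\})<\infty$ a.s., so $\P(F\le r)>1/2$ for some $r<\infty$.

Let $F_m$ be the $m$th partial sum of the series defining $F$, and let $\mathcal{F}_k=\sigma(X_1,\ldots,X_k)$. Let $F_m^{(k)}$ result from $F_m$ on replacing $Y_k$ by an independent copy $Y_k'$. Then $|F_m-F_m^{(k)}|\le b_k\|Y_k-Y_k'\|$ and
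\[
\E(F_m\mid\mathcal{F}_k)-\E(F_m\mid\mathcal{F}_{k-1})=\E(F_m-F_m^{(k)}\mid\mathcal{F}_k).
\]
These martingale differences are orthogonal, so $\operatorname{Var}F_m\le\sum_kb_k^2\,\E\|Y_k-Y_k'\|^2\le\sigma^2$. By Chebyshev's inequality, the event $\{|F_m-\E F_m|\le2\sigma\}$ has probability at least $3/4$, so it meets $\{F\le r\}$. Thus $\E F_m\le r+2\sigma$ for all $m$, and $\E F<\infty$ by monotone convergence.

For (iv), the necessity half of Theorem \ref{main} gives $\E X=0$. Hence $\{\|S_n\|\}$ is a submartingale and
\[
b_n\|S_n\|\le H_n:=\E\Big(\sum_{m\ge n}m^{-1-1/p}\|S_m\|\ \Big|\ \mathcal{F}_n\Big).
\]
The sequence $\{H_n\}$ is a nonnegative supermartingale with $\E H_n\to0$, so $H_n\to0$ a.s. ~$\Box$

\vskip 0.3cm

{\it Proof of Corollary \ref{cor}}~ Since $\ln^+y\le y$, we have
\begin{equation}\label{log}
g\ln^+\frac xg\le g\ln s+\frac xs\qquad\mbox{for } g,x>0\mbox{ and } s\ge1.
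\end{equation}
In (i), necessity is part of Theorem \ref{mean}. Conversely, by \eqref{EL}, \eqref{sums}, and \eqref{log} with $x=1$ and $s=(1+t)^2$,
\[
\E L_1\le C\int_0^\infty G(t)\Big(2+\ln\frac1{G(t)}\Big)dt\le C\int_0^\infty\Big(2G(t)+2G(t)\ln(1+t)+\frac1{(1+t)^2}\Big)dt<\infty.
\]

In (ii), symmetry gives $\E X=0$ and $m_n=0$, so by Theorem \ref{main} it remains to check that $J<\infty$. As in \cite[Remark 2.5]{LQR},
\[
J\le\int_0^\infty G(t)\sum_{t\le n<1/G(t)}\frac1n\,dt.
\]
The integrand is at most $1$. For $t\ge e$, \eqref{log} with $x=1/t$ and $s=\ln^2t$ bounds it by
\[
G(t)\Big(1+\ln^+\frac1{tG(t)}\Big)\le G(t)(1+2\ln\ln t)+\frac1{t\ln^2t}.
\]
This is integrable on $[e,\infty)$, because $\int_0^\infty G(t)\ln^\delta(1+t)\,dt\le\E\|X\|\ln^\delta(1+\|X\|)<\infty$. ~$\Box$

\begin{thebibliography}{99}

\bibitem{A} de Acosta, A.: Inequalities for $B$-valued random vectors with applications to the strong law of large numbers. Ann. Probab. {\bf 9}, 157-161 (1981).

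\bibitem{ES} Efron, B., Stein, C.: The jackknife estimate of variance. Ann. Statist. {\bf 9}, 586-596 (1981).

\bibitem{E} Etemadi, N.: Tail probabilities for sums of independent Banach space valued random variables. Sankhy\=a Ser. A {\bf 47}, 209-214 (1985).

\bibitem{H} Hechner, F.: Lois fortes des grands nombres et martingales asymptotiques. Doctoral thesis, Universit\'e de Strasbourg (2009).

\bibitem{HH} Hechner, F., Heinkel, B.: The Marcinkiewicz-Zygmund LLN in Banach spaces: A generalized martingale approach. J. Theor. Probab. {\bf 23}, 509-522 (2010).

\bibitem{HH2} Hechner, F., Heinkel, B.: A quasimartingale characterization of $p$-stable type Banach spaces. arXiv:1006.1541 (2010).

\bibitem{HJ} Hoffmann-J{\o}rgensen, J.: Sums of independent Banach space valued random variables. Studia Math. {\bf 52}, 159-186 (1974).

\bibitem{HJP} Hoffmann-J{\o}rgensen, J., Pisier, G.: The law of large numbers and the central limit theorem in Banach spaces. Ann. Probab. {\bf 4}, 587-599 (1976).

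\bibitem{K} Kolmogoroff, A.: Sur la loi forte des grands nombres. C. R. Acad. Sci. Paris {\bf 191}, 910-912 (1930).

\bibitem{LT} Ledoux, M., Talagrand, M.: Probability in Banach Spaces: Isoperimetry and Processes. Springer-Verlag, Berlin (1991).

\bibitem{LQR} Li, D., Qi, Y., Rosalsky, A.: A refinement of the Kolmogorov-Marcinkiewicz-Zygmund strong law of large numbers. J. Theor. Probab. {\bf 24}, 1130-1156 (2011). arXiv:1008.4341.

\bibitem{LQR15} Li, D., Qi, Y., Rosalsky, A.: An extension of theorems of Hechner and Heinkel. In: Asymptotic Laws and Methods in Stochastics, Fields Inst. Commun. {\bf 76}, Springer, New York (2015).

\bibitem{LQR16} Li, D., Qi, Y., Rosalsky, A.: A characterization of a new type of strong law of large numbers. Trans. Amer. Math. Soc. {\bf 368}, 539-561 (2016).

\bibitem{MZ} Marcinkiewicz, J., Zygmund, A.: Sur les fonctions ind\'ependantes. Fund. Math. {\bf 29}, 60-90 (1937).

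\bibitem{MaP} Marcus, M. B., Pisier, G.: Characterizations of almost surely continuous $p$-stable random Fourier series and strongly stationary processes. Acta Math. {\bf 152}, 245-301 (1984).

\bibitem{MP} Maurey, B., Pisier, G.: S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach. Studia Math. {\bf 58}, 45-90 (1976).

\bibitem{Mo} Mourier, E.: El\'ements al\'eatoires dans un espace de Banach. Ann. Inst. H. Poincar\'e {\bf 13}, 161-244 (1953).

\bibitem{T} Th\`anh, L. V.: On the $(p,q)$-type strong law of large numbers for sequences of independent random variables. arXiv:2008.01306 (2020).

\bibitem{Y} Yurinskii, V. V.: Exponential bounds for large deviations. Theory Probab. Appl. {\bf 19}, 154-155 (1974).

\end{thebibliography}

\end{document}
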